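\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, width=6in, height=9in, centering]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Translators of Finite Genus in Slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a properly immersed translator of finite genus in $\mathbb{R}^3$ is a plane as soon as each of its ends lies in a vertical slab of width less than $\pi$. For slabs of arbitrary width, we show that the entropy can be read off from a single plane section. In the slab of width exactly $\pi$, we construct a properly embedded translating disc with infinite entropy and unbounded curvature.
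\end{abstract}
\maketitle

\section{Introduction}

Surfaces which move by translation under mean curvature flow are the basic models for its type-II singularities. They are also minimal for a conformally flat metric, and, as for minimal surfaces, one would like to know how far their topology controls their geometry. Lynch and Tinaglia \cite{LT} proved that a properly immersed translator of finite topology is flat if its ends are graphs which converge in $C^1$ to vertical planes.

Our first theorem replaces these asymptotics by confinement to a slab, with the optimal width. Throughout, translators are connected and have velocity $e_3$, and $(x,y,z)$ are the coordinates of $\mathbb{R}^3$.

\begin{theorem}\label{thm: thin}
Let $\Sigma$ be a translator of finite genus, properly immersed in $\mathbb{R}^3$. If each end of $\Sigma$ lies in a vertical slab of width less than $\pi$, then $\Sigma$ is a vertical plane.
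\end{theorem}

The slab may depend on the end. Nothing is assumed about embeddedness, curvature, area growth or the number of ends. The grim reaper cylinder shows that the bound on the width cannot be relaxed.

Embedded translators in slabs of width less than $\pi$ were studied, under further hypotheses, by Hoffman, Mart\'in and White \cite[Theorem 1.4]{HMW-annuloids}. The closest earlier result is due to Gama, Mart\'in and M{\o}ller \cite{GMM3}. Addressing a conjecture from \cite{HMW-annuloids}, they showed that an embedded translator in a slab, with finite genus, finite entropy and only planar wings, is a plane. In another direction, Han \cite{Han} showed that translators of finite total curvature are planes in every dimension and codimension.

The structure theory for translators in slabs \cite{GMM1,GMM2,GMM3}, like the classification results \cite{IMR,Peng}, starts from the assumption that the entropy
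\[
\lambda(\Sigma):=\sup_{p\in\mathbb{R}^3,\,\tau>0}\frac{1}{4\pi\tau}\int_\Sigma e^{-|q-p|^2/4\tau}\,d\mu(q)
\]
is finite. Our second theorem shows that, for slabs of any width, this is a topological condition on one plane section.

\begin{theorem}\label{thm: entropy}
Let $\Sigma$ be a translator of finite genus, properly immersed in $\mathbb{R}^3$, each of whose ends lies in a vertical slab. Let $P$ be a vertical plane which is transverse to $\Sigma$ and parallel to none of these slabs. Then $\lambda(\Sigma)<\infty$ if and only if $\Sigma\cap P$ consists of finitely many curves. In that case $\Sigma$ has finite topology and bounded curvature, and $\lambda(\Sigma)$ is the number of ends of $\Sigma\cap P$ along which $z\to+\infty$.
\end{theorem}

For embedded translators already known to have finite entropy, a formula for $\lambda$ in terms of wings was found in \cite{GMM1}. The first part of the next corollary removes both embeddedness and finite entropy from the planar wings theorem of \cite{GMM3}.

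\begin{corollary}\label{cor: wings}
Let $\Sigma\subset\{|y|\le w\}$ be a properly immersed translator of finite genus.
\begin{enumerate}[\upshape(i)]
\item If, for all large $|t|$, the height $z$ is unbounded above and below on every component of $\Sigma\cap\{x=t\}$, then $\Sigma$ is a plane.
\item If $\Sigma$ is embedded and some plane $\{x=t\}$ meets it transversally in a single curve, then $\Sigma$ is a plane, a possibly tilted grim reaper cylinder, or a $\Delta$-wing.
\end{enumerate}
\end{corollary}

By analogy with Collin's theorem on minimal surfaces of finite topology \cite{Collin}, one might expect every properly embedded translator of finite topology in a slab to have finite entropy. This fails at the first width not covered by Theorem~\ref{thm: thin}.

\begin{theorem}\label{thm: example}
There is a simply connected translator, properly embedded in $\mathbb{R}^3$ and contained in $\{|y|<\pi/2\}$, which has infinite entropy and unbounded curvature.
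\end{theorem}

The surface is a double spiral staircase which winds upwards infinitely often around the $z$-axis. Its successive turns approach grim reaper cylinders.

The proofs of Theorems~\ref{thm: thin} and~\ref{thm: entropy} rest on counting the components into which vertical planes cut an end. Two explicit barriers and a planarity argument bound their number. This bounds the number of tangencies with each family of parallel vertical planes, which forces every limit at infinity to be convex. In a thin slab the limits must be planes, and we conclude with the flux identity of Neves--Tian \cite{NT} and Lynch--Tinaglia \cite{LT}. For Theorem~\ref{thm: example} we solve a Jenkins--Serrin problem \cite{JS} on an infinite-sheeted domain. The main difficulty is properness, which comes from a Liouville theorem special to the width $\pi$.

\begin{remark}
The idea of controlling components by showing that they reach a fixed compact set comes from the slab theorem of Collin, Hauswirth and Rosenberg in $\mathbb{H}^2\times\mathbb{R}$ \cite{CHR}. Counting tangencies goes back to Rad\'o, and is used in \cite{HMW-annuli} to describe the limits of translators of finite type. Reflection of a graph in a vertical line is how the pitchfork is built in \cite{HMW-Scherk}. A local, non-proper minimal staircase was constructed in \cite{CM}.
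\end{remark}

\section{Preliminaries}

A translator is an immersed surface $\Sigma$ with mean curvature vector $H=e_3^\perp$. Sets such as $\Sigma\cap P$ are always taken in the abstract surface. We write $\nu$ for a local unit normal, $A$ for the second fundamental form, and $L:=\Delta_\Sigma+\langle e_3,\nabla\,\cdot\,\rangle$. For a function $f$ on $\mathbb{R}^3$,
\[
Lf=\tr_{T\Sigma}D^2f+f_z .
\]
In particular $Lx=Ly=0$. So the critical points of a nonconstant linear function of $(x,y)$ on $\Sigma$ are isolated saddles of negative index. We also have $L\nu_z+|A|^2\nu_z=0$, where $\nu_z=\langle\nu,e_3\rangle$. At a critical point of $f|_\Sigma$ with $f_x\neq0$ the normal is parallel to $Df$, so
\begin{equation}\label{eq: grad y}
|\nabla y|^2\ge \frac{f_x^2}{f_x^2+f_y^2}.
\end{equation}

We use the following consequence of the convexity theorem of Spruck and Xiao \cite{SX} and the classification of translating graphs \cite{HIMW}.

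\begin{theorem}[\cite{SX,HIMW}]\label{thm: convex}
A complete immersed translator in $\{|y|\le w\}$ on which $H$ never vanishes is a possibly tilted grim reaper cylinder or a $\Delta$-wing. It is a graph $z=u(x,y)$ over a strip of width at least $\pi$, and $u\to+\infty$ at the edges of the strip. Moreover $|u_x|\le 2w/\pi$, and $D^2u(v,v)>0$ whenever $v$ is not parallel to the $x$-axis.
\end{theorem}

\begin{definition}
A \emph{piece} of a properly immersed translator is a closed, connected, noncompact subsurface $E$ which has genus zero, has nonempty smooth compact boundary, and lies in a vertical slab. We choose coordinates so that this slab is $\{|y|\le w\}$.

For $a\in\mathbb{R}$ let $\ell_a:=x+ay$. A \emph{crossing plane} is a plane $\{\ell_a=t\}$. Its \emph{right wings} are the components of $E\cap\{\ell_a>t\}$ which do not meet $\partial E$. Its \emph{left wings} are defined in the same way using $\{\ell_a<t\}$.
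\end{definition}

An end lies in a slab if some neighbourhood of it does. The space of ends is compact, so a translator as in Theorem~\ref{thm: entropy} is the union of a compact set and finitely many disjoint pieces, each in one of the given slabs. Statements about right wings also hold for left wings, by reflection.

The first lemma is a form of the bi-halfspace theorem of Chini and M{\o}ller \cite{ChM}.

\begin{lemma}\label{lem: max}
Let $E$ be a piece and let $O\subset E\setminus\partial E$ be a nonempty open set on which $\ell=\pm\ell_a$ is bounded. Then $\sup_O\ell=\sup_{\partial O}\ell$.
\end{lemma}
\begin{proof}
Let $f=\ell+\alpha y^2-\delta\sqrt{1+z^2}$ with $0<\alpha\le1$. By \eqref{eq: grad y}, at a critical point of $f$ we have $Lf\ge2c\alpha-2\delta$, where $c=c(a,w)>0$. So $f$ has no interior maximum if $0<\delta<c\alpha$. Since $x$ and $y$ are bounded on $O$ and $E$ is proper, $f$ attains its maximum over $\overline O$, necessarily on $\partial O$. Let $\delta\to0$ and then $\alpha\to0$.
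\end{proof}

The next lemma lets us climb along $E$ while steering to the right or to the left. Put
\[
\varepsilon:=\frac1{2w+1},\qquad R:=\varepsilon w^2+\frac9\varepsilon+1 .
\]
Given $p$, write $X=x-x(p)$ and $Z=z-z(p)$. For $\sigma=\pm1$ define the wedge
\[
K_\sigma(p):=\{|X-\sigma\varepsilon Z|\le \varepsilon Z/2+R\}.
\]
On $K_\sigma(p)$ we have
\begin{equation}\label{eq: wedge}
Z\ge-\frac{2R}{\varepsilon},\qquad -2R\le\frac{\varepsilon Z}2-R\le\sigma X\le\frac{3\varepsilon Z}2+R .
\end{equation}

\begin{lemma}\label{lem: wedge}
If $p\in E$ and $K_\sigma(p)$ misses $\partial E$, then $z$ is unbounded above on the path component of $p$ in $E\cap K_\sigma(p)$.
\end{lemma}
\begin{proof}
Let $\phi(s)=\sqrt{(9/\varepsilon)^2+s^2}$ and
\[
f=\varepsilon Z/2+\varepsilon y^2-\phi(X-\sigma\varepsilon Z).
\]
We have $|f_x|=|\phi'|\le1$, $|f_y|\le1$ and $\phi''\le\varepsilon/9$. At a critical point of $f|_E$, \eqref{eq: grad y} gives $|\nabla y|^2\ge(\phi')^2/2$, and hence
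\[
Lf\ge\varepsilon(\phi')^2-\frac{2\varepsilon}9+\frac\varepsilon2-\varepsilon|\phi'|\ge\frac\varepsilon4-\frac{2\varepsilon}9>0 .
\]
So $f$ has no interior local maximum. The component of $p$ in $E\cap\{f>f(p)-1\}$ lies in $K_\sigma(p)$, so it cannot have compact closure. By \eqref{eq: wedge} and properness, its height is unbounded.
\end{proof}

\begin{lemma}\label{lem: column}
Let $E$ be a piece and $P$ a crossing plane.
\begin{enumerate}[\upshape(i)]
\item $E$ meets $P$ at arbitrarily large heights. For every $x_0$, it meets $\{|x-x_0|\le8R\}$ at all sufficiently large heights.
\item If $x_0$ is large enough, depending only on $E$ and $P$, then every right wing of $P$ meets $\{x=x_0\}$ at arbitrarily large heights, and meets $\{|x-x_0|\le8R\}$ at all sufficiently large heights.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq: wedge}, the points $p\in E$ for which both wedges $K_\pm(p)$ meet $\partial E$ form a bounded set. So $z$ is unbounded above on $E$, by Lemma~\ref{lem: wedge}. At a high point both wedges miss $\partial E$. One of them leads to any given crossing plane, with a loss of height of at most $2R/\varepsilon$.

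Now start from a high point with $|x-x_0|\le4R$. Follow a path in the wedge which points towards $x_0$ until the height has first increased by $2R/\varepsilon$. By \eqref{eq: wedge}, $|X|\le4R$ along this path and $0\le\sigma X\le4R$ at its endpoint. So the endpoint again satisfies $|x-x_0|\le4R$, and iterating proves (i).

For (ii), choose $b$ so that $\partial E$ and $P\cap\{|y|\le w\}$ lie in $\{|x|<b\}$, and let $x_0>b+8R$. A path in $\{x>b\}$ which starts in a right wing stays in it. By Lemma~\ref{lem: max}, the wing contains a point $p$ with $x(p)>x_0$. Through $K_+(p)$ we reach points at which both $x$ and $z$ are arbitrarily large. From these we return to $\{x=x_0\}$ through $K_-$, and continue as before.
\end{proof}

Our last barrier exists only in thin slabs. Given $w<\pi/2$, choose $\kappa>1$ with $\kappa w<\pi/2$, and choose $0<\mu<\kappa-1$. The \emph{arch} for $w$ is
\[
\psi(x,y):=\frac1\mu\log\cos\mu x-\frac1\kappa\log\cos\kappa y,\qquad |x|<d:=\frac\pi{2\mu},\quad|y|\le w .
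\]
It satisfies $\psi\le C_w:=\psi(0,w)$ and $\psi(0,y)\ge0$, and $\psi\to-\infty$ as $|x|\to d$.

\begin{lemma}\label{lem: arch}
The function $z-\psi$ has no interior local minimum on a translator.
\end{lemma}
\begin{proof}
Near such a point the translator would be a graph $z=u(x,y)$, with $Du=D\psi$ and $D^2u\ge D^2\psi$ at the point. The translator equation is
\[
Q[u]:=(1+u_y^2)u_{xx}-2u_xu_yu_{xy}+(1+u_x^2)u_{yy}-(1+|Du|^2)=0,
\]
so $Q[\psi]\le0$ there. But $Q[\psi]=(\kappa-\mu)(1+\psi_x^2)(1+\psi_y^2)-(1+|D\psi|^2)>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm: thin}}

We begin with four statements which hold in slabs of any width. The first bounds tangencies in terms of wings.

\begin{lemma}\label{lem: count}
Let $E$ be a piece and $a\in\mathbb{R}$. There is a constant $m$ such that, for all large $t$, the number of critical points of $\ell_a$ in $E\cap\{|\ell_a|<t\}$ is at most
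\[
m+\#\{\text{right wings of }\{\ell_a=t\}\}+\#\{\text{left wings of }\{\ell_a=-t\}\}.
\]
\end{lemma}
\begin{proof}
Attach a disc to each component of $\partial E$. The resulting surface $\widehat E$ is diffeomorphic to a domain in $S^2$. Extend $\ell_a$ to a smooth function $f$ on $\widehat E$ whose critical points are isolated, and are saddles or strict local extrema. The extrema lie in the discs; let $m$ be their number. Let $t$ exceed $|f|$ on the discs, and assume that the two numbers of wings are finite.

Fix finitely many saddles in $\{|f|<t\}$. We may assume their values are distinct. Indeed, we can add to $f$ small bump functions, constant near these saddles and supported in $\{|f|<t\}$, without creating critical points. Define
\begin{align*}
N_+(s)&:=\#\{\text{components of }\{f>s\}\}+\#\{\text{local maxima with }f\le s\},\\
N_-(s)&:=\#\{\text{components of }\{f<s\}\}+\#\{\text{local minima with }f\ge s\}.
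\end{align*}
Outside a compact set $f=\ell_a$. So by Lemma~\ref{lem: max}, on each component of $\{f>s\}$ the function $f$ is unbounded or attains its supremum. For $s<s'$, such a component therefore meets $\{f>s'\}$ or contains a local maximum with value in $(s,s']$. Hence $N_+(s)\le N_+(s')$ for $s<s'\le t$. The inequality is strict if two components of $\{f>s'\}$ lie in one component of $\{f>s\}$. In the same way $N_-$ is nonincreasing.

Consider a saddle at level $s$. Suppose that its sectors with $f>s$ all lie in one component of $\{f>s\}$, and that its sectors with $f<s$ all lie in one component of $\{f<s\}$. Then $\widehat E$ contains two loops which cross exactly once, which is impossible in $S^2$. So $N_+$ or $N_-$ jumps at $s$. The number of chosen saddles is thus at most $N_+(t)+N_-(-t)$, which is the stated bound.
\end{proof}

\begin{lemma}\label{lem: limits}
Let $p_j$ be a divergent sequence in a piece $E$. Suppose that, for each $a$ and $\rho$, the function $\ell_a$ has no critical point within intrinsic distance $\rho$ of $p_j$ once $j$ is large. Then, after translations in $x$ and $z$, a subsequence of the pointed surfaces $(E,p_j)$ converges smoothly to a plane $\{y=\mathrm{const}\}$ or to one of the surfaces in Theorem~\ref{thm: convex}.
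\end{lemma}
\begin{proof}
Critical points of nonzero index persist under smooth convergence. So on any limit taken at bounded distance from $p_j$, with or without rescaling, no nonconstant $\ell_a$ has a critical point.

Suppose $|A|$ is unbounded at bounded distance from $p_j$. Point-picking and rescaling give a complete nonflat minimal surface in $\mathbb{R}^3$ whose Gauss map omits every horizontal direction except possibly $\pm e_2$. This contradicts Fujimoto's theorem that at most four directions are omitted \cite{Fujimoto}.

So a subsequence converges to a complete translator in $\{|y|\le w\}$, on which $\nu=\pm e_2$ wherever $\nu_z=0$. If $\nu_z$ has no zero, Theorem~\ref{thm: convex} applies. Otherwise the zero set of $\nu_z$ contains an arc, since $L\nu_z+|A|^2\nu_z=0$. Every point of this arc is critical for $y$, so $y$ is constant.
\end{proof}

A \emph{rising ray} is a path defined on $[0,\infty)$ along which $z\to+\infty$. The next proposition transfers finiteness from one crossing plane to all of them.

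\begin{proposition}\label{prop: one plane}
Let $E$ be a piece and $P$ a crossing plane. Suppose that, above some height, $E\cap P$ is covered by finitely many rising rays in $E\cap P$. Then $E$ has finitely many ends, and each $\ell_a$ has finitely many critical points on $E$. In particular, Lemma~\ref{lem: limits} applies to every divergent sequence in $E$.
\end{proposition}
\begin{proof}
Let $n$ be the number of rays. By Lemma~\ref{lem: column}(i), every piece contained in $E$ contains the tail of one of them. So $E$ has at most $n$ ends. These are annular, and we may assume $E\cong S^1\times[0,\infty)$. Attaching a disc gives $\widehat E\cong\mathbb{R}^2$.

Let $P'=\{\ell_a=t\}$ be transverse to $E$, with $t>\max_{\partial E}\ell_a$. By Lemma~\ref{lem: count} and symmetry, it suffices to show that $P'$ has at most $n$ right wings. Suppose that $Y_1,\dots,Y_{n+1}$ are distinct right wings. Choose $b$ so that $\partial E$ and $(P\cup P')\cap\{|y|\le w\}$ lie in $\{|x|<b\}$. Choose $p_i\in Y_i$ with $x(p_i)>b+4R$, and let $C_i$ be the path component of $p_i$ in $E\cap K_+(p_i)$. Then $C_i\subset Y_i\cap\{x>b+2R\}$, and $C_i$ has unbounded height.

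From a high point of $C_i$, follow a path in $K_-$ until it first meets $P$. This path lies in $\{x>-b\}$ and ends on one of the rays. Since there are only $n$ rays, two of the sets, say $C_1$ and $C_2$, reach the same ray in this way at arbitrarily large heights. Hence, for every $h$, they are joined by a path in $E\cap\{x>-b,\ z>h\}$.

Fix one such path $\gamma$. Choose $h$ so that $\gamma$ and $\partial E$ lie below height $h-2R/\varepsilon$. Then choose a second such path $\gamma'$ above height $h+(4b+2R)/\varepsilon$. We may assume both are transverse to $E\cap P'$. Together with paths in $C_1$ and $C_2$, they form a loop $\Gamma$.

Let $q\in E\cap P'$ have height $h$. By \eqref{eq: wedge}, the wedge $K_-(q)$ misses $\partial E$, $\gamma$, $C_1$ and $C_2$. It also misses $\gamma'$, because above height $h+(4b+2R)/\varepsilon$ it lies in $\{x<-b\}$. By Lemma~\ref{lem: wedge}, $q$ lies in the unbounded component of $\widehat E\setminus\Gamma$.

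Some component $\beta$ of $E\cap P'$ separates $Y_1$ from $Y_2$ in $\widehat E$. It is a properly embedded line, since neither wing has compact closure. Each component of $\beta\cap\{z<h\}$ is an arc whose ends have height $h$ or go to infinity. Both ends therefore lie in the unbounded component of $\widehat E\setminus\Gamma$, so the arc crosses $\Gamma$ an even number of times. But the crossings of $\beta$ and $\Gamma$ below height $h$ are exactly those of $\beta$ and $\gamma$. Their number is odd, because $\gamma$ joins $Y_1$ to $Y_2$. This is a contradiction.
\end{proof}

We now extend the flux argument of \cite{LT} to ends which may have several sheets and need not converge to a single plane. Exponential barriers like those below appear in \cite{GMM2,GMM3}.

\begin{proposition}\label{prop: flux}
Let $\Sigma$ be a properly immersed translator of finite topology. Suppose that each end lies in a vertical slab, and that its tangent planes become parallel to this slab at infinity. Then $\Sigma$ is a vertical plane.
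\end{proposition}
\begin{proof}
Consider an end in $\{|y|\le w\}$. Its projection to the $(x,z)$-plane is proper, and is a local diffeomorphism outside a compact set. So the end is a graph $y=u$ over a finite covering of the exterior of a disc, with $|u|\le w$ and $Du\to0$. The translator equation is
\[
a^{ij}u_{ij}+u_z=0,\qquad a^{ij}=\delta^{ij}-\frac{u_iu_j}{1+|Du|^2}.
\]
By \cite[Lemma 3.2]{LT}, a solution with $|Du|\le1/4$ on a disc of radius $\rho\ge1$ satisfies $|Du|^2\le C\rho^{-1}\sup u^2$ at the centre. Writing $(x,z)=\rho(\cos\vartheta,\sin\vartheta)$, we conclude that $\rho|Du|^2$ is bounded for large $\rho$.

Interior estimates bound $D^2u$. So each first derivative $v$ of $u$ solves
\[
a^{ij}v_{ij}+b^iv_i+v_z=0,
\]
where $b\to0$ at infinity. Fix $s\in(0,1]$ and a sign. Choose $T$ so large that $|b|<s/4$ and $|v|\le1$ on each sheet over the half-plane $\{\pm x+sz\ge T\}$. There $\varphi=\exp(-\frac s4(\pm x+sz-T))$ satisfies
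\[
a^{ij}\varphi_{ij}+b^i\varphi_i+\varphi_z\le s^2\Big(\frac18+\frac{\sqrt2}{16}-\frac14\Big)\varphi<0 .
\]
Since $v\to0$ at infinity, the maximum principle gives $|v|\le\varphi$. As $s$ and the sign are arbitrary, $Du$ decays exponentially in every direction other than $-e_3$. By dominated convergence, $\int\rho|Du|^2\,d\vartheta\to0$ as $\rho\to\infty$.

Cut off all the ends at radius $\rho$ to obtain a compact surface $\Sigma_\rho$ with outward conormal $\eta$. Since $\Delta z=|H|^2$,
\begin{align*}
\int_{\Sigma_\rho}|H|^2=\int_{\partial\Sigma_\rho}\langle\eta,e_3\rangle
&=\sum_{\text{ends}}\int\sqrt{1+|Du|^2}\Big(\sin\vartheta-\frac{u_zu_\rho}{1+|Du|^2}\Big)\rho\,d\vartheta\\
&=\sum_{\text{ends}}\int\big(\sin\vartheta+O(|Du|^2)\big)\rho\,d\vartheta .
\end{align*}
Each integral runs over a whole number of periods of $\sin\vartheta$, so the right-hand side tends to zero. Thus $H=e_3^\perp=0$, and $\Sigma$ is a vertical plane.
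\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: thin}]
Let $E\subset\{|y|\le w\}$ be a piece with $w<\pi/2$, and let $\psi$ be the arch for $w$. We claim that each crossing plane $P$ has finitely many wings.

Choose $x_0$ as in Lemma~\ref{lem: column}(ii), and so large that $E\cap P$ misses $\{|x-x_0|\le d\}$. Each right wing $Y$ contains a point with $x=x_0$ and $z>0$. Suppose $Y$ misses the compact set
\[
B:=E\cap\{|x-x_0|\le d,\ z=0\}.
\]
Then $z-\psi(x-x_0,y)$ attains a minimum on $Y\cap\{|x-x_0|<d,\ z>0\}$, contradicting Lemma~\ref{lem: arch}. So every right wing meets $B$. Only finitely many components of $E\setminus P$ meet $B$, which proves the claim.

By Lemma~\ref{lem: count}, each $\ell_a$ has finitely many critical points in any part of $E$ where $x$ is bounded. So Lemma~\ref{lem: limits} applies to divergent sequences in $E\cap\{x=0\}$. The surfaces of Theorem~\ref{thm: convex} do not fit in the slab, and therefore $\nu\to\pm e_2$ along this section. For large $h$, the set $E\cap\{x=0,\ z\ge h\}$ is then a smooth curve on which $z$ has no critical points. It consists of rising rays which start in the finite set $E\cap\{x=0,\ z=h\}$.

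Now Proposition~\ref{prop: one plane} shows that $E$ has finitely many ends, and that Lemma~\ref{lem: limits} applies to every divergent sequence. Again all limits are planes parallel to the slab. Applying this to each piece in a decomposition of $\Sigma$, we conclude by Proposition~\ref{prop: flux}.
\end{proof}

\section{Proof of Theorem~\ref{thm: entropy}}

\begin{proof}[Proof of Theorem~\ref{thm: entropy}]
Suppose first that $\Sigma\cap P$ has infinitely many components. Infinitely many of them lie in one piece $E$. If $E$ has infinitely many ends, it contains any number of disjoint pieces. Otherwise infinitely many of the curves lie in one annular piece. Each of them separates this piece, so $P$ has infinitely many wings in it, say right wings.

In either case Lemma~\ref{lem: column} provides $x_0$ with the following property. For every $m$ there is a height $h$ such that $\{|x-x_0|\le8R,\ z=h\}$ meets $m$ disjoint pieces or wings, at distance more than $1$ from their boundaries. Since $|H|\le1$, the monotonicity formula gives each of them area at least $c>0$ within distance $1$ of this set. So $\Sigma$ has area at least $cm$ in a ball whose radius does not depend on $m$. Hence $\lambda(\Sigma)=\infty$.

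Now suppose $\Sigma\cap P$ has finitely many components. By Proposition~\ref{prop: one plane} and Lemma~\ref{lem: limits}, $\Sigma$ has finite topology and bounded curvature. Fix a piece $E$ in a decomposition of $\Sigma$. Write $P=\{\xi=0\}$ with $\xi=\ell_a-t$, and let $n_E$ be the number of ends of $E\cap P$ along which $z\to+\infty$.

\emph{Folds.} The map $\Pi=(\xi,z):E\to\mathbb{R}^2$ is proper. We call its critical points folds. A plane parallel to the slab has no folds. So by Lemma~\ref{lem: limits} and Theorem~\ref{thm: convex}, near each fold outside a compact set $E$ is a graph $z=u(\xi,y)$ with
\[
u_{yy}>0,\qquad|u_\xi|\le S:=2w/\pi+1 .
\]
Here derivatives are taken in the coordinates $(\xi,y)$, and the folds are the zeros of $u_y$. Thus, outside a compact set, the folds form curves parametrised by $\xi$ with $|dz/d\xi|\le S$. Also, outside a compact set the level sets of $\xi$ are smooth curves. The critical points of $z$ along them are exactly the folds, and all of these are strict local minima.

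It follows that each end of $E\cap P$ has a neighbourhood with at most one fold. So the folds on $P$ form a bounded set. If $C_0$ is large, there are then no folds over the sectors
\[
Q_\pm:=\{\pm z>S|\xi|+C_0\},
\]
since such a fold could be continued to one on $P$ with $|z|>C_0$. Hence $\Pi$ is a finite covering over $Q_\pm$, with $n_E$ sheets over $Q_+$.

\emph{Area growth.} Where $|\xi|$ is large, every point can be moved upwards along its level curve of $\xi$ until it lies over $Q_+$. Distinct points at the same height remain distinct. So $\Pi$ has bounded multiplicity outside a compact set.

By Lemma~\ref{lem: limits}, the integral of $|\det d\Pi|$ over any intrinsic unit ball far out in $E$ is at least some $c>0$. So, for $\rho\geq1$, at most $C\rho^2$ disjoint balls of this kind have their centres in a given Euclidean ball of radius $\rho$. Intrinsic balls of radius $2$ have bounded area. Taking a maximal disjoint family, we obtain
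\begin{equation}\label{eq: area}
\operatorname{area}(\Sigma\cap B_\rho(p))\le C\rho^2\qquad\text{for all }p\in\mathbb{R}^3,\ \rho\ge1 .
\end{equation}

\emph{Entropy.} By \eqref{eq: area}, Huisken's monotonicity formula \cite{Huisken} applies to the flow $\Sigma+te_3$. It says that
\[
\Theta(p,\tau):=\frac1{4\pi\tau}\int_\Sigma e^{-|q-p-\tau e_3|^2/4\tau}\,d\mu(q)
\]
is nondecreasing in $\tau$. Fix $p$ and $\Lambda$. For large $\tau$, the ball of radius $\Lambda\sqrt\tau$ about $p+\tau e_3$ meets each piece $E$ only in its $n_E$ sheets over $Q_+$, at a distance from the folds which tends to infinity. Every surface in Theorem~\ref{thm: convex} has folds, and these persist under smooth convergence. So the tangent planes of the sheets become parallel to the slab, uniformly in this ball. After rescaling by $\tau^{-1/2}$, each sheet converges in $C^1$ to a plane through the centre.

The contribution from outside the ball is small when $\Lambda$ is large, by \eqref{eq: area}. Hence $\Theta(p,\tau)\to\sum_En_E$ as $\tau\to\infty$ for every $p$, and $\lambda(\Sigma)=\sum_En_E$.
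\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: wings}]
In (i), take a transverse plane $P=\{x=t\}$ with $t$ large. Every component of $\Sigma\cap P$ meets the compact set $\Sigma\cap P\cap\{z=0\}$. So there are finitely many, and the analysis above applies. A fold with $|x|$ large would be the minimum of $z$ on its component of the level set of $x$, so there are none. Hence the folds form a bounded set, all limits at infinity are planes, and Proposition~\ref{prop: flux} applies.

In (ii), Theorem~\ref{thm: entropy} gives $\lambda(\Sigma)\le2$. By \cite[Theorem III]{GMM3}, the listed surfaces are the only complete embedded translators of finite genus in a slab with entropy less than $3$.
\end{proof}

\section{Proof of Theorem~\ref{thm: example}}

Let $\mathcal C$ be the universal cover of the punctured $(x,y)$-plane, with polar coordinates $(r,\theta)\in(0,\infty)\times\mathbb{R}$. Put
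\[
\widehat\Omega:=\{|y|<\pi/2\}\subset\mathcal C,\qquad\Omega:=\widehat\Omega\cap\{\theta>0\},\qquad g:=-\log\cos y .
\]
The graph $z=u$ is a translator when
\begin{equation}\label{eq: graph}
\Div\frac{Du}W=\frac1W,\qquad W:=\sqrt{1+|Du|^2}.
\end{equation}
The function $g$ is a solution. Both $g$ and the equation are invariant under $\theta\mapsto\theta+\pi$. We will find a solution on $\Omega$ which tends to $-\infty$ on the ray $\{\theta=0\}$ and to $+\infty$ on the edges $\{|y|=\pi/2\}$. Its graph will be one half of the surface.

We use four facts about solutions of \eqref{eq: graph}.
\begin{enumerate}[(a)]
\item The Dirichlet problem with continuous data is solvable on bounded convex plane domains, and bounded solutions satisfy interior estimates of all orders; see \cite[Chapters 14--16]{GT} and \cite{HMW-Scherk}.
\item Graphs are stable minimal surfaces for the metric $e^z\delta_{ij}$. By \cite{Schoen} and translation invariance, $|A|\le C/\min\{1,\rho\}$ at intrinsic distance $\rho$ from the boundary. By the strong maximum principle for $\nu_z$, a connected smooth limit of graphs is either locally a graph or part of a vertical plane.
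\item Over a piecewise smooth domain $D$, the part of the graph with $a<z<b$ has area at most $|D|+(b-a)(|D|+|\partial D|)$. This follows by testing \eqref{eq: graph} with a truncation of $u-a$.
\item Suppose $u$ is bounded below on a region $\{|x-x_0|<d,\ y_1(x)<y<y_2(x)\}$ contained in $\{|y-y_0|\le w\}$, where $w<\pi/2$ and $d$ belongs to the arch $\psi$ for $w$. If $\liminf u\ge T$ on the two curves $y=y_i(x)$, then
\[
u\ge T-C_w+\psi(x-x_0,y-y_0)
\]
by Lemma~\ref{lem: arch}. In particular $u(x_0,\cdot)\ge T-C_w$.
\end{enumerate}

It is useful to regard $e^u$ as the unknown. Write
\[
J\varphi:=(D\varphi,\varphi),\qquad\mathbf n_u:=\frac{(Du,1)}W=\frac{Je^u}{|Je^u|}.
\]
Then \eqref{eq: graph} says that $\int\langle\mathbf n_u,J\varphi\rangle=0$ for all compactly supported Lipschitz functions $\varphi$. For a subsolution, meaning $\Div(Du/W)\ge1/W$, the integral is nonpositive when $\varphi\ge0$. The first consequence is a comparison principle which needs no condition as $r\to0$, as in the classical work of Finn and Nitsche on minimal graphs.

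\begin{lemma}\label{lem: comparison}
Let $D\subset\mathcal C$ be a domain on which $r$ and $\theta$ are bounded. Let $v$ be a subsolution which is bounded above, and let $u$ be a solution. If $\limsup(v-u)\le0$ at all but finitely many points of $\partial D\subset\mathcal C$, then $v\le u$.
\end{lemma}
\begin{proof}
Take cutoffs $\chi\to1$ which vanish near the exceptional points and near $r=0$, with $\int_D|D\chi|\to0$. For $c>1$, testing with $\chi(e^v-ce^u)_+$ gives
\[
\frac12\int_{\{e^v>ce^u\}}\chi\,\big(|Je^v|+c|Je^u|\big)\,|\mathbf n_v-\mathbf n_u|^2\le2\int_De^v|D\chi|\to0 .
\]
So $v-u$ is locally constant on $\{v-u>\log c\}$. This set is therefore open and closed in $D$, and hence empty.
\end{proof}

The second consequence is the Liouville theorem which will give properness.

\begin{lemma}\label{lem: Liouville}
\begin{enumerate}[\upshape(i)]
\item If $u$ solves \eqref{eq: graph} on $\widehat\Omega$ and tends to $+\infty$ at each point of the edges, then $u-g$ is constant.
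\item If $u$ solves \eqref{eq: graph} on $\Omega$ and tends to $-\infty$ at each point of the ray $\{\theta=0\}$, then $u-g$ is unbounded above.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U=e^u$ and $G=e^g=\sec y$. Then $\mathbf n_g=(0,\sin y,\cos y)$ and $JG=G^2\mathbf n_g$. For a locally Lipschitz function $V$ define the excess
\[
\mathcal E(V):=|JV|-\langle\mathbf n_g,JV\rangle\ge0 .
\]
Note that $\mathcal E(U)=0$ exactly where $Du=Dg$. Let $O$ be one of the sets $\{U<V\}$ and $\{U>V\}$, and suppose it has compact closure in the domain. Testing the equations for $u$ and $g$ gives $\int_O\langle\mathbf n_u-\mathbf n_g,JU-JV\rangle=0$. Therefore
\begin{equation}\label{eq: excess}
\int_O\mathcal E(U)=\int_O\langle\mathbf n_u-\mathbf n_g,JV\rangle\le\int_O\mathcal E(V).
\end{equation}

We build functions $V$ of small excess from two ingredients. For large $N$ let
\[
\zeta:=\min\big\{(1-|\theta|/N)_+,\ (1-|x|/N^2)_+,\ (N^2r-1)_+\big\}.
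\]
Then $\zeta\to1$ pointwise as $N\to\infty$. Integrating over $\widehat\Omega$, we find
\[
\int_{\{r>1/N\}}|D\zeta|^2+\int_{\{r<1/N\}}|D\zeta|\le\frac{C\log N}N .
\]
For a positive function $\eta$ we have $J(\eta G)=\eta G^2\mathbf n_g+G(D\eta,0)$, so
\[
\mathcal E(\eta G)\le\min\Big\{\frac{|D\eta|^2}{2\eta},\ 2G|D\eta|\Big\}.
\]
Hence the integrals of $\mathcal E(\zeta^2G)$ and $\mathcal E((1-\zeta/2)G)$ tend to zero.

Next let $s=N^{-4}$ and $V_\pm:=1/(\cos y\pm s)$, with $V_-:=\infty$ where $\cos y\le s$. Where $V_\pm$ is finite,
\[
JV_\pm=V_\pm^2\big(\mathbf n_g\pm(0,0,s)\big),\qquad\text{so}\qquad\mathcal E(V_\pm)\le s^2V_\pm^2 .
\]
Thus the integral of $\mathcal E(V_+)$ over $\{\zeta>0\}$ is at most $CN^3s=C/N$. So is the integral of $\mathcal E(V_-)$ over $\{\zeta>0,\ \cos y>2s\}$.

For (i), fix $c>0$ and take $V=c\min\{\zeta^2G,V_+\}$. This function is bounded and vanishes where $\zeta=0$, so $\{U<V\}$ has compact closure. As $N\to\infty$ we have $V\to cG$ and $\int\mathcal E(V)\to0$. By \eqref{eq: excess} and Fatou's lemma, $Du=Dg$ on $\{U<cG\}$. Since $c$ is arbitrary, (i) follows.

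For (ii), suppose that $u-g$ is bounded above, and add a constant so that $\sup(u-g)=0$. Take
\[
V=\min\big\{G,\ \max\{(1-\zeta/2)G,\ V_-/2\}\big\}.
\]
Then $V\ge1/2$, and $V=G\ge U$ wherever $\zeta=0$ or $\cos y\le2s$. So $\{U>V\}$ has compact closure in $\Omega$. As $N\to\infty$ we have $V\to G/2$ and $\int\mathcal E(V)\to0$. Hence $Du=Dg$ on the nonempty set $\{U>G/2\}$. This set is then open and closed, so $u-g$ is constant. That contradicts the boundary values.
\end{proof}

We now define the approximate solutions. For $n\ge2$ let $w_n=\pi/2-1/n$, and choose an arch for $w_n$ with $d=d_n\ge n$. Put
\[
\Omega_n:=\{0<\theta<n\pi,\ |x|<2d_n,\ |y|<w_n\}.
\]
Given $M_n>0$, prescribe the value $-M_n$ on $\{\theta=0\}$ and the value $g$ on the rest of $\partial\Omega_n$. The domain is locally convex at each point of its boundary in $\mathcal C$. So by (a), Perron's method gives a solution $u_n$ with $g-M_n\le u_n\le g$, which takes these values continuously except at the jump $(r,\theta)=(2d_n,0)$. Lemma~\ref{lem: comparison} gives
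\begin{equation}\label{eq: monotone}
u_n(r,\theta)\le u_n(r,\theta+\pi)\qquad\text{for }0<\theta\le(n-1)\pi .
\end{equation}

Let $p_0$ be the point $(r,\theta)=(1,\pi)$, and let $c_n=u_n(p_0)\le0$. Apply (d) on the rectangle $\Omega_n\cap\{|\theta-\pi|<\pi/2\}$. This bounds $c_n$ from below independently of $M_n$. So we can and do choose $M_n$ with $c_n+M_n\ge n$.

\begin{proposition}\label{prop: half}
A subsequence of $u_n-c_n$ converges smoothly on $\Omega$ to a solution $u$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item The graph of $u$ is closed in $\mathcal C\times\mathbb{R}$ and satisfies $|A|\le C/\min\{1,r\}$. The function $u$ tends to $-\infty$ on $\{\theta=0\}$ and to $+\infty$ on the edges.
\item $u(r,\theta+\pi)>u(r,\theta)$.
\item There are constants $a_k\to\infty$ such that $u(r,\theta+k\pi)-a_k\to g$ smoothly on compact subsets of $\widehat\Omega$.
\item For every $\rho$, we have $\inf\{u(r,\theta): r\le\rho,\ \theta\ge\theta_0\}\to\infty$ as $\theta_0\to\infty$.
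\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: gradient bounds.} Suppose that $p_n\to p\in\Omega$ and $|Du_n(p_n)|\to\infty$ along a subsequence. The heights $h_n=u_n(p_n)$ are bounded above. By (b), the graphs of $u_n-h_n$, based at $(p_n,0)$, subconverge over a neighbourhood of $p$ to part of a vertical plane containing the whole line $\{p\}\times\mathbb{R}$. Since $u_n\ge-M_n$, it follows that $h_n+M_n\to\infty$. Also $g(w_n)-h_n\to\infty$. So the boundaries of these graphs leave every compact subset of $\mathcal C\times\mathbb{R}$.

The limit therefore extends to $\Lambda\times\mathbb{R}$, where $\Lambda\subset\overline\Omega$ is either a complete straight line or a ray $\{\theta=\mathrm{const}\}$, and $p\in\Lambda$. On $\Lambda$ the function $y$ must equal a constant $y_0\in(-\pi/2,\pi/2)$. Moreover $\Lambda$ contains a half-line in one of the half-strips $\Omega\cap\{|\theta-k\pi|<\pi/2\}$ with $k\ge1$. We work in this half-strip.

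Choose $w<\pi/2$ with $2w>\pi/2+|y_0|$, take the arch for $w$, and put $T=C_w+1$. Let $I=[x_0-d,x_0+d]$ be an interval of values of $x$ along the half-line. By the convergence, there are continuous functions $y_n\to y_0$ on $I\times[0,T]$ with
\[
u_n(x,y_n(x,z))=h_n+z .
\]
For large $n$, the curve $y=y_n(x,T)$ divides $I\times[-w_n,w_n]$ into two regions, each contained in a strip of width $2w$. On this curve and on $\{|y|=w_n\}$ we have $u_n\ge h_n+T$. By (d), $u_n(x_0,y)\ge h_n+1$ for all $y$. This is false at $y=y_n(x_0,0)$.

So the gradients are locally bounded, and a subsequence of $u_n-c_n$ converges to a solution $u$ on $\Omega$.

\emph{Step 2: boundary behaviour.} The boundaries of the graphs of $u_n-c_n$ also leave every compact subset of $\mathcal C\times\mathbb{R}$. Over a given point of $\Omega$, consider their closed intrinsic discs of radius $\frac12\min\{1,r\}$. By (b) these subconverge, and the limit is locally a graph. It therefore projects into the interior of $\overline\Omega$, which is $\Omega$. So it is a compact part of the graph of $u$. This gives the curvature bound.

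Suppose a sequence in the graph of $u$ converges in $\mathcal C\times\mathbb{R}$. By (c), intrinsic discs of a small fixed radius about its points cannot contain an infinite disjoint family. So a subsequence lies in one of the compact discs above. Thus the graph is closed, and $|u|\to\infty$ at each point of $\partial\Omega$.

By \eqref{eq: monotone}, $u(r,\theta)\le u(r,\theta+\pi)$. So $u\to-\infty$ on $\{\theta=0\}$, and the strong maximum principle gives (ii). Next apply (d) to $u_n$ between $|y|=1$ and $|y|=w_n$, using the arch for $w=1/2$. In the limit we get, on each sheet,
\begin{equation}\label{eq: edge}
u(x_0,y)\ge\min_{|x-x_0|\le d}u(x,\pm1)-C_{1/2}\qquad\text{for }1\le\pm y<\pi/2 .
\end{equation}
Hence $u\to+\infty$ on the edges, which completes (i).

\emph{Step 3: the limit of the turns.} Let $u^k(r,\theta)=u(r,\theta+k\pi)$ and $a_k=u^k(p_0)$. The domains of the $u^k$ exhaust $\widehat\Omega$, their graphs are closed, and they tend to $+\infty$ on the edges. So a gradient blow-up would again produce a line or ray parallel to the $x$-axis. This is excluded by (d) exactly as in Step 1, with the edges in place of $\{|y|=w_n\}$.

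Thus $u^k-a_k$ subconverges on $\widehat\Omega$. As in Step 2, any limit has a closed graph. It also satisfies \eqref{eq: edge}, so it tends to $+\infty$ on the edges. By Lemma~\ref{lem: Liouville}(i), and since $g(p_0)=0$, the limit is $g$.

The sequence $u^k$ is increasing. If $a_k$ were bounded we would have $u\le g+\lim a_k$, contradicting Lemma~\ref{lem: Liouville}(ii). This proves (iii).

\emph{Step 4: a barrier at the axis.} Let $r_0=1/20$ and $\theta_0>0$. On $\{r<r_0,\ \theta>\theta_0\}$ put
\[
v=r+f(\theta),\qquad f(\theta)=\log(1-e^{\theta_0-\theta}).
\]
Then $f'>0$ and $f''=-f'-(f')^2$. For this function $W^2=2+(f')^2/r^2$ decreases in $r$, so
\[
rW\Div\frac{Dv}W\ge1+\frac{2f''}{rW^2}=1-\frac{2r(f'+(f')^2)}{2r^2+(f')^2}\ge1-\frac1{\sqrt2}-2r>r .
\]
Hence $v$ is a subsolution.

For large $n$, let $m_n$ be the minimum of $u_n(r_0,\cdot)$ on $[\theta_0,\theta_0+\pi]$. By \eqref{eq: monotone}, $u_n(r_0,\theta)\ge m_n$ for $\theta_0\le\theta\le n\pi$. In particular $m_n\le0$, and $0$ is the value of $u_n$ on $\{\theta=n\pi\}$. Lemma~\ref{lem: comparison} gives $u_n\ge m_n-r_0+v$ on $\{r<r_0,\ \theta_0<\theta<n\pi\}$. In the limit,
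\[
u(r,\theta)\ge\min_{[\theta_0,\theta_0+\pi]}u(r_0,\cdot)-1\qquad\text{for }r<r_0,\ \theta\ge\theta_0+1 .
\]
Together with \eqref{eq: edge} and (iii), this proves (iv).
\end{proof}

It remains to show that the graph and its reflection fit together smoothly along the axis.

\begin{proof}[Proof of Theorem~\ref{thm: example}]
Let $\mathcal Z$ be the $z$-axis. Let $S$ be the image in $\mathbb{R}^3$ of the graph of $u$, and let $S'$ be its rotation by $\pi$ about $\mathcal Z$. By Proposition~\ref{prop: half}(ii), $S$ and $S'$ are injectively immersed and disjoint. By (iv), $\theta$ is bounded on the part of the graph which lies over any bounded subset of $\mathbb{R}^3$. So by (i) and (c), $M:=S\cup S'$ is properly embedded in $\mathbb{R}^3\setminus\mathcal Z$ and has locally finite area in $\mathbb{R}^3$.

For $r<\pi/2$, the function $u(r,\cdot)$ runs from $-\infty$ to $+\infty$. Hence the closure of $M$ is
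\[
\Sigma:=M\cup\mathcal Z .
\]

\emph{$M$ is stationary across $\mathcal Z$ for the functional $\int e^z$.} By symmetry it suffices to test with compactly supported vector fields $F$ which are invariant under the rotation. The horizontal part of such a field is $O(r)$. Also $\langle\nabla r,e_3\rangle=-\nu_r\nu_z$. Cutting off $F$ in $\{r<s\}$ therefore changes the first variation by at most
\[
C\int_{M\cap\{r<s\}\cap\operatorname{spt}F}\Big(1+\frac{|\nu_z|}s\Big).
\]
The integral of $|\nu_z|$ is the projected area, which is $O(s^2)$ because $\theta$ is bounded. So the error tends to zero with $s$.

\emph{$M$ has density one along $\mathcal Z$.} Fix $q=(0,0,c)$, and dilate the graph of $u$ about $q$ by factors tending to infinity. By the curvature and area bounds, a subsequence converges smoothly, with finite multiplicity, to a proper minimal surface in $\mathcal C\times\mathbb{R}$ on which $\theta$ is bounded. By the monotonicity formula this surface is a cone. Its link consists of lifts of great circles, and $\theta$ is unbounded on every such lift except a meridian. So the limit consists of half-planes $\{\theta=\mathrm{const}\}$. Their number $k$, counted with multiplicity, is the density of $M$ at $q$. In particular it does not depend on the sequence.

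Consequently, for all small $r$ the equation $u(r,\theta)=c$ has exactly $k$ solutions $\theta_1(r)<\dots<\theta_k(r)$. At these points $u_\theta\ne0$, and $|Du|\to\infty$ as $r\to0$. Since $u(r,\cdot)$ runs from $-\infty$ to $+\infty$, the number $k$ is odd.

Suppose $k\ge3$. Then $u>c$ on $(\theta_1,\theta_2)$ and $u\le c$ on $[\theta_2,\theta_3]$. We claim that $\theta_3<\theta_1+\pi$. By (ii), $u(r,\theta_2-\pi)<c$ whenever this is defined, so $\theta_2<\theta_1+\pi$. Also $u(r,\theta_1+\pi)>c$, so $\theta_1+\pi\notin[\theta_2,\theta_3]$. The claim follows.

For small $s$, one of the two regions $\{r<s,\ \theta_i(r)<\theta<\theta_{i+1}(r)\}$, $i=1,2$, thus has an outer arc of length at most $\pi s/2$. Its two other sides are level curves of $u$, each of length at least $s$. Along them the outward component of $Du/W$ has a fixed sign and absolute value $1-o(1)$. Integrating \eqref{eq: graph} over the region gives
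\[
(2-o(1))s\le\frac{\pi s}2+O(s^2),
\]
which is false for small $s$. Hence $k=1$.

\emph{Conclusion.} By Allard's regularity theorem \cite{Allard}, $\Sigma$ is a smooth embedded translator. It is closed in $\mathbb{R}^3$ and lies in $\{|y|<\pi/2\}$. Near a point of $\mathcal Z$, the axis divides $\Sigma$ into two halves which the rotation exchanges. So $S\cup\mathcal Z$ and $S'\cup\mathcal Z$ are surfaces with boundary $\mathcal Z$ whose interiors are discs. Hence $\Sigma$ is simply connected.

The plane $\{x=1\}$ is transverse to $\Sigma$. It meets $S$ in a separate curve over each half-strip $\Omega\cap\{|\theta-2j\pi|<\pi/2\}$, $j\geq1$. By Theorem~\ref{thm: entropy}, $\lambda(\Sigma)=\infty$.

Finally, suppose $\Sigma$ has bounded curvature. Then there is $\rho\in(0,1)$ such that each point with a nearly horizontal tangent plane has a neighbourhood which is a graph over the horizontal disc of radius $2\rho$ about it. By (iii), this applies to the point over $(r,\theta)=(\rho,2j\pi)$ for large $j$. The resulting graph crosses $\mathcal Z$ transversally. This is impossible, since $\Sigma$ is embedded and contains $\mathcal Z$.
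\end{proof}

\end{document}
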